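\documentclass[oneside,reqno]{amsart}
\usepackage{amssymb,enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newcommand{\PR}{\mathbb P}
\newcommand{\EX}{\mathbb E}
\newcommand{\sG}{\mathcal G}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\setlist[enumerate]{label=\textnormal{(\alph*):},ref=(\alph*)}

\begin{document}

\begin{center}
\LARGE\bf\scshape Natural parametrization of planar loop-catchers
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{center}
\begin{minipage}{0.85\textwidth}\footnotesize
{\scshape Abstract.}
The loop-catcher of intensity $\lambda\in(0,1)$ is a random lattice path that becomes simple random walk once the loops of an independent loop soup of intensity $\lambda$ are attached to it. These paths interpolate between simple random walk and loop-erased random walk. Cai conjectured that in the plane, with the time normalization $|\log\delta|^{-\lambda}$, they converge to naturally parametrized curves as the mesh $\delta$ tends to zero.

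\qquad
We prove that this normalization is correct and identify the natural parametrization. Run at speed $\delta^{-2}|\log\delta|^{-\lambda}$, the loop-catchers are tight in the uniform topology, and every limit curve is parametrized by $2/\pi$ times its Minkowski content in the gauge $r^2|\log r|^{1+\lambda}$. Hence, the conjectured convergence holds along any sequence of meshes along which the unparametrized curves converge. We do not prove that the law of the unparametrized limit curve is unique. The proof requires no two-point estimate for the loop-catcher. Instead, we use an Abel integral equation that links the length of the loop-catcher, pathwise, to the area of the random walk sausage.
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

This article concerns the time parametrization of a family of planar random paths lying between simple random walk and its loop-erasure. Both ends of the family are well understood. On a lattice of mesh $\delta$, simple random walk crosses the unit disc in about $\delta^{-2}$ steps. Loop-erased random walk needs about $\delta^{-5/4}$ steps. It converges to $\mathrm{SLE}_2$ up to reparametrization~\cite{LSW04}, and Lawler \&~Viklund~\cite{LV21} showed much later that its rescaled number of steps converges to the Minkowski content of the limit.

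The two paths are related by the loop soup: attaching to a loop-erased random walk all loops that it meets in an independent soup of intensity one restores the random walk~\cite{LW04,LL10,LJ11}. See~\cite{BS26} for this construction in the continuum. Recently, Cai~\cite{Cai26} found that for each $\lambda\in(0,1)$, there is also a random path which is turned into simple random walk by a soup of intensity $\lambda$. He called it the random walk \emph{loop-catcher}. Its continuum counterpart, the Brownian loop-catcher, is a random subset of the Brownian trace, whose boundary yields curves of type $\mathrm{SLE}_\kappa$ with $\kappa$ between $2$ and $8/3$. One of the open questions of~\cite{Cai26} is to show that, after the normalization $|\log\delta|^{-\lambda}$, the lattice path converges to the Brownian loop-catcher with a natural parametrization.

The goal of the present work is to construct this parametrization and to derive it from the lattice. Logarithmic gauges of a similar kind are known for sets \emph{larger} than the Brownian trace. Aru, Lupu \&~Sep\'ulveda~\cite{ALS20} obtained the Minkowski content of first passage sets using the Gaussian free field. Jego, Lupu \&~Qian~\cite{JLQ23} found the logarithmic one-arm exponent of loop soup clusters and built Minkowski-type measures on them. Formally, a loop-catcher is a cluster in a soup of \emph{negative} intensity, so neither a free field nor a Poissonian construction of the set itself is available.

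\medskip
{\bf Statements of main results.}
Let $D$ be the set of sites of $\delta\mathbb Z^2$ in the open unit disc, and let $S$ be simple random walk from the origin, stopped at its exit time $T$ from $D$. A nearest-neighbor path $\omega$ with $|\omega|$ steps has weight $p(\omega)=4^{-|\omega|}$. The \emph{loop measure} $m$ gives mass $p(\omega)/|\omega|$ to each rooted oriented loop of positive length. The \emph{soup} of intensity $\lambda$ in a set $\Omega$ is the Poisson process of loops in $\Omega$ with intensity $\lambda m$.

A path $\gamma$ is \emph{decorated} by a soup according to the usual chronological rule. Each loop meeting $\gamma$ is assigned to the first time $i$ at which $\gamma_i$ lies on it, and is re-rooted at a uniformly chosen visit to $\gamma_i$. The loops assigned to $i$ are concatenated in uniformly random order, and the resulting \emph{block} is inserted into $\gamma$ at time $i$.

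\begin{defn}
Fix $\lambda\in(0,1)$. The \emph{loop-catcher} $X$ is the random path from the origin to $D^c$ whose decoration by an independent soup of intensity $\lambda$ in $D$ has the law of $S$.
\end{defn}

The existence of such a path is the discovery of~\cite{Cai26}. We give a short construction in Lemma~\ref{lem:erasure}, because we need the explicit law. The law is unique, by induction on the length: decoration never shortens a path, and leaves it unchanged with positive probability\footnote{The same induction shows that the joint law of the numbers of visits of $X$ to the sites of $D$ does not depend on the rule by which the loops are inserted.}.

Write $F^r$ for the closed $r$-neighborhood of a set $F$. Our first result says that the number of steps of $X$ can be read off from the area of a neighborhood of its range, at all times simultaneously.

\begin{thm}\label{thm:length}
Fix $\lambda\in(0,1)$ and a Lipschitz function $f\colon\mathbb R^2\to[0,1]$. Then, there exists a constant $C=C(\lambda,f)$ such that, for all small $\delta$ and all $r\in[\sqrt\delta,1/2]$,
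\[
\EX\bigg[\max_{0\le j\le|X|}\bigg|\,|\log r|^{1+\lambda}\int_{X[0,j]^r}f(x)\ud x\;-\;\frac\pi2\,\delta^2|\log\delta|^\lambda\sum_{i\le j}f(X_i)\bigg|\bigg]\le C\,|\log r|^{-(1-\lambda)/3}.
\]
\end{thm}

{\bf Setup.}
Set $n_\delta:=\delta^{-2}|\log\delta|^{-\lambda}$, and let $X^\delta(t):=X_{tn_\delta}$ for $0\le t\le|X|/n_\delta$, using linear interpolation. Curves $\gamma,\gamma'$ with lifetimes $\zeta,\zeta'$ are compared in the \emph{uniform metric}
\[
|\zeta-\zeta'|+\sup_{t\ge0}|\gamma(t\wedge\zeta)-\gamma'(t\wedge\zeta')|.
\]

\begin{thm}\label{thm:main}
Fix $\lambda\in(0,1)$. Then, the following hold.
\begin{enumerate}
\item\label{item:tight} The curves $X^\delta$ are tight in the uniform metric as $\delta\to0$.
\item\label{item:content} Every subsequential limit $\gamma$ almost surely has lifetime $\zeta\in(0,\infty)$ and satisfies
\[
\lim_{r\to0}\;\frac2\pi\,|\log r|^{1+\lambda}\int_{\gamma[0,t]^r}f(x)\ud x=\int_0^tf(\gamma(s))\ud s
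\]
for all $t\in[0,\zeta]$ and all continuous functions $f$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:main}
Fix $\lambda\in(0,1)$ and a sequence of meshes tending to zero.
\begin{enumerate}
\item If the ranges of $X$ converge in law in the Hausdorff metric, then the range, the lifetime, and the occupation measure of $X^\delta$ converge jointly in law. The limiting occupation measure is $2/\pi$ times the Minkowski content measure of the limiting range.
\item If the curves $X$ converge in law up to reparametrization, then the curves $X^\delta$ converge in law in the uniform metric.
\end{enumerate}
\end{cor}

Let us spell out what is left of the conjecture. Our results determine the time scale and the clock of every limit curve, but they do not determine the law of the \emph{order} in which the limit curve visits its range. Convergence along the full family of meshes is now equivalent to convergence up to reparametrization, which we do not prove.

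The idea behind Theorem~\ref{thm:length} is to compute the area of the $r$-neighborhood of $S$ in two ways. Write $u=\frac2\pi|\log r|$. Because $S$ is a random walk, this area is $\delta^2T/u$, with an error $u^{-2+o(1)}$. This is the beginning of Le Gall's expansion for the Wiener sausage~\cite{LG90}. Because $S$ is also the decoration of $X$, the conditional mean of this area given $X$ is approximately the integral of $1-(1-\sigma(y)/u)_+^\lambda$, where $\sigma(y)\approx\frac2\pi|\log\dist(y,X)|$. Equating the two gives an Abel equation for the distribution function of $\sigma$. The exponent $\lambda$ comes from solving this equation, and the sausage error is integrable in it precisely when $\lambda<1$.

Tightness requires a separate argument, since $X$ could a priori cover a macroscopic distance in $o(n_\delta)$ steps, as loop-erased random walk does. In Section~\ref{sec:lower}, we find in each macroscopic piece of $X$ a loop-erased path along which $S$ carries loops at intensity one. The decoration of $X$ accounts only for intensity $\lambda$ among these, and the surplus forces $X$ to be long.

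\section{Loop-catchers: basic properties and Markov structure}\label{sec:preli}

This section collects the tools used later.
\begin{itemize}[leftmargin=*]
\item Section~\ref{subsec:rw} lists standard facts about random walks and loop measures.
\item Section~\ref{subsec:erasure} realizes $X$ as a partial loop-erasure of $S$.
\item Section~\ref{subsec:strands} describes the future of $S$ given the past of $X$.
\end{itemize}
Throughout, $\lambda\in(0,1)$ is fixed and $\delta$ is small. Constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, may depend on $\lambda$ and on the test function $f$. Further dependence is shown by subscripts. We write
\[
N:=\tfrac2\pi\log(1/\delta)\qquad\text{and}\qquad r(u):=e^{-\pi u/2},
\]
so that $r(N)=\delta$. Discs $B(y,\rho)$ are identified with their sets of sites when appropriate.

\subsection{Random walks and loop measures}\label{subsec:rw}

Let $G_\Omega(x,y)$ be the expected number of visits to $y$ by the walk started at $x$ and killed upon leaving the finite set $\Omega$. We use the local central limit theorem, the Harnack inequality, the difference estimates for harmonic functions, and the Beurling estimate, all of which can be found in~\cite[Chapters~2 and~6]{LL10}. The last of these says that a walk started within distance $\rho$ of a connected set of diameter at least $\rho'$ travels distance $\rho'$ without hitting that set with probability $\lesssim(\rho/\rho')^{1/2}$. For $\rho\ge\delta$, we have
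\begin{equation}\label{eq:disc}
G_{B(y,\rho)}(z,y)=\frac2\pi\log\frac{\rho}{|z-y|+\delta}+O(1),\qquad|z-y|\le\rho/2.
\end{equation}
Together with the Beurling estimate, this gives
\begin{equation}\label{eq:near}
G_\Omega(y,y)\le\tfrac2\pi\log(\rho/\delta)+C
\end{equation}
whenever $\Omega^c$ contains a connected set of diameter at least $\rho$ within distance $\rho$ of $y$.

Let $L_y$ be the number of visits of a loop to $y$, and let $m_\Omega$ be the restriction of $m$ to loops in $\Omega$. For $U\subset\Omega$ and $y,y'\in\Omega$, we have (see~\cite[Chapter~9]{LL10} and~\cite{LJ11})
\begin{gather}
m_\Omega[\text{the loop meets }U]=\log\det\big(G_\Omega|_{U\times U}\big),\label{eq:det}\\
\int L_y\ud m_\Omega=G_\Omega(y,y)-1,\qquad\int L_yL_{y'}\ud m_\Omega=G_\Omega(y,y')^2-\one\{y=y'\}\,G_\Omega(y,y).\label{eq:moments}
\end{gather}
For a set of sites $K$, we define
\[
\sigma_K^\Omega(y):=\int L_y\,\one\{\text{the loop meets }K\}\ud m_\Omega=
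\begin{cases}G_\Omega(y,y)-G_{\Omega\setminus K}(y,y),&y\in\Omega\setminus K,\\ G_\Omega(y,y)-1,&y\in\Omega\cap K.\end{cases}
\]

\subsection{Partial loop-erasure}\label{subsec:erasure}

Call a time $i$ \emph{new} for a path $\gamma$ if $\gamma_i\in D\setminus\gamma[0,i-1]$. For such a time, set
\[
G_i:=G_{D\setminus\gamma[0,i-1]}(\gamma_i,\gamma_i),
\]
and let $\nu_i(\gamma)$ be the number of returns of $\gamma$ to $\gamma_i$ after time $i$ and before its next visit to $\gamma[0,i-1]\cup D^c$. Define numbers $b_k(\alpha)$ by $(1-x)^{-\alpha}=\sum_{k\ge0}b_k(\alpha)x^k$.

In a decoration, only new times receive blocks. Among the loops assigned to a new time $i$, a rooted loop $\omega$ made of $k$ excursions from $\gamma_i$ has intensity $\lambda p(\omega)/k$. By exponentiating, we see that for any loop $\omega$ made of $k$ excursions from $\gamma_i$ in $D\setminus\gamma[0,i-1]$,
\begin{equation}\label{eq:block}
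\PR[\text{the block at time $i$ equals }\omega]=G_i^{-\lambda}\,b_k(\lambda)\,p(\omega).
\end{equation}

Now, follow $S$ and erase loops as follows. Suppose that the path retained so far arrives for the first time at a site $v\in D$. Let $n$ be the number of subsequent returns of $S$ to $v$ before it next visits either $D^c$ or a previously retained site. With probability $b_k(\lambda)\,b_{n-k}(1-\lambda)$, erase the first $k$ of these $n$ excursions, and continue. These probabilities sum to one over $0\le k\le n$, as $(1-x)^{-\lambda}(1-x)^{\lambda-1}=(1-x)^{-1}$.

\begin{lem}\label{lem:erasure}
The retained path $X$ has the law
\begin{equation}\label{eq:law}
\PR[X=\gamma]=p(\gamma)\prod_{i\textnormal{ new}}G_i^\lambda\,b_{\nu_i(\gamma)}(1-\lambda).
\end{equation}
Given $X$, the walk $S$ has the law of the decoration of $X$ by a soup of intensity $\lambda$ in $D$.
\end{lem}

\begin{proof}
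A trajectory of $S$ together with the erasure choices corresponds bijectively to a path $\gamma$ together with one block $\omega^i$ in $D\setminus\gamma[0,i-1]$ for each new time $i$. The blocks after time $i$ avoid $\gamma[0,i]$. Hence, if $\omega^i$ has $k_i$ excursions, then the number $n$ used at time $i$ is $k_i+\nu_i(\gamma)$. The probability of the configuration is therefore
\[
p(\gamma)\prod_{i\text{ new}}p(\omega^i)\,b_{k_i}(\lambda)\,b_{\nu_i(\gamma)}(1-\lambda),
\]
which is the product of~\eqref{eq:law} and the factors~\eqref{eq:block}.
\end{proof}

From now on, $S$ is the decoration of $X$ by an independent soup. We let $\tau_j$ be the time of $S$ at the end of the (possibly trivial) block inserted at time $j$.

\subsection{Strands and skeletons}\label{subsec:strands}

Let $j$ be a stopping time for $X$, work on the event $\{j<|X|\}$, and set $\Omega:=D\setminus X[0,j]$. The visits of $S[\tau_j,T]$ to $\Omega^c$ cut this path into \emph{strands}, whose endpoints are in $\Omega^c$ and whose interiors are in $\Omega$. The \emph{skeleton} of a strand is obtained by replacing its interior by the chronological loop-erasure of the interior. Let $\sG$ be the $\sigma$-algebra generated by $X[0,j]$ and the sequence of skeletons.

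\begin{lem}\label{lem:skeleton}
The following hold.
\begin{enumerate}
\item\label{item:poisson} Given $\sG$, the strands are the decorations of their skeletons by independent soups of intensity one in $\Omega$.
\item\label{item:measurable} The $\sigma$-algebra $\sG$ is contained in the one generated by $X$.
\item\label{item:marker} Let $z$ be an interior vertex of a skeleton. The last visit of the strand to $z$ takes place at time $\tau_{j'}$, where $j'$ is the last visit to $z$ of the corresponding piece of $X$.
\end{enumerate}
\end{lem}

\begin{proof}
In the proof of Lemma~\ref{lem:erasure}, sum over the blocks up to time $j$ and over all later erasure choices. This gives
\[
\PR\big[X[0,j]=\gamma,\;S[\tau_j,T]=\omega\big]=p(\gamma)\,p(\omega)\prod_{i\le j,\;i\text{ new}}G_i^\lambda\,b_{\nu_i(\gamma\oplus\omega)}(1-\lambda),
\]
where $\oplus$ denotes concatenation. The product depends on $\omega$ only through the sequence of its visits to $\Omega^c$. Given this sequence and $X[0,j]$, the strands are thus independent, with laws proportional to $p$. Item~\ref{item:poisson} now follows from the last-exit decomposition of a path along its loop-erasure and from~\eqref{eq:block} with intensity one.

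The blocks after time $j$ avoid $\Omega^c$, so $X$ and $S$ make the same visits to $\Omega^c$. Delete these blocks in chronological order. At the time of its deletion, each block is a loop avoiding all earlier vertices of the path, and deleting such a loop does not change the loop-erasure. This proves item~\ref{item:measurable}.

For item~\ref{item:marker}, we use induction along the skeleton. The step of the strand following its last visit to the previous skeleton vertex leads to $z$, and by the induction hypothesis, it is a step of $X$. The only block after this step that can contain $z$ is the one inserted immediately. Hence, the last visit to $z$ is the end of a possibly trivial block.
\end{proof}

\section{Estimates for the length of the loop-catcher}\label{sec:abel}

In this section, we prove Theorem~\ref{thm:length}. For a set of sites $F$, we write
\[
V_u(f;F):=\delta^2\sum_{y\in\delta\mathbb Z^2}f(y)\,\one\{\dist(y,F)\le r(u)\}.
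\]
We need the following estimate for the random walk sausage, proven in Appendix~\ref{app:sausage}. It is important that it holds for all time intervals at once, because the times $\tau_j$ are not stopping times for $S$.

\begin{lem}\label{lem:sausage}
Fix a Lipschitz function $f\colon\mathbb R^2\to[0,1]$. Let $S$ be simple random walk started anywhere in a disc of radius one, and let $T$ be its exit time from that disc. Then, there exists a constant $u_0$ such that, for all $u\in[u_0,N-1]$,
\[
\EX\bigg[\max_{0\le s\le t\le T}\Big|V_u(f;S[s,t])-\frac{\delta^2}u\sum_{i=s}^tf(S_i)\Big|\bigg]\lesssim\frac{\log^3u}{u^2}.
\]
\end{lem}

We increase $u_0$ below without further mention.

\subsection{Hitting a small disc}

\begin{lem}\label{lem:disc}
Fix $C_0>0$ and $u\in[u_0,N-\log^2N]$. Let $\Omega$ be a finite set and $y$ a site such that $B(y,u^{-3})\subset\Omega$ and $G_\Omega(y,y)\le N+C_0$. Let $K$ be a connected set of sites not contained in $B(y,u^{-3})$, and let $\hat K$ be the union of $K$ and the loops meeting it in a soup of intensity $\lambda$ in $\Omega$. Then, with $\sigma=\sigma_K^\Omega(y)$, we have
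\[
\Big(1-\frac\sigma{u-C\log u}\Big)_+^\lambda\;\le\;\PR\big[\dist(y,\hat K)>r(u)\big]\;\le\;\Big(1-\frac\sigma{u+C\log u}\Big)_+^\lambda,
\]
where $C$ and $u_0$ depend only on $C_0$.
\end{lem}

\begin{proof}
Write $r=r(u)$ and fix $r_1\in\{r,r/u\}$, so that $r_1\ge2\delta$. Let $U$ be the closed disc of radius $r_1$ about $y$, and suppose first that $\dist(y,K)>ur_1$.

For $z,z'\in U$, let $Q(z,z')$ be the probability that the walk from $z$ hits $K$ and afterwards first enters $U$ at $z'$, all before leaving $\Omega$. On $U\times U$, we have $G_{\Omega\setminus K}=(I-Q)G_\Omega$. Hence,~\eqref{eq:det} gives
\[
\PR[\hat K\cap U=\emptyset]=\det(I-Q)^\lambda=\exp\Big(-\lambda\sum_{n\ge1}\frac{\operatorname{tr}Q^n}n\Big).
\]
The function $Q(\cdot,z')$ extends to a non-negative harmonic function on $B(y,ur_1)$, so
\[
Q(z,z')=Q(y,z')\,(1+O(1/u)).
\]
With $q:=\sum_{z'}Q(y,z')$, it follows that $\operatorname{tr}Q^n$ lies between $((1-C/u)q)^n$ and $((1+C/u)q)^n$.

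To identify $q$, note that $\sigma=\sum_{z'}Q(y,z')\,G_\Omega(z',y)$. The function $G_\Omega(\cdot,y)-G_{B(y,u^{-3})}(\cdot,y)$ is non-negative and harmonic in $B(y,u^{-3})$, and it is $O(\log u)$ at $y$. By the Harnack inequality and~\eqref{eq:disc}, we have $G_\Omega(z',y)=u+O(\log u)$ at each entrance point $z'$ of $U$. Thus, $q=\sigma/(u+O(\log u))$, and both asserted bounds hold for $\PR[\hat K\cap U=\emptyset]$.

The upper bound of the lemma is trivial if $\dist(y,K)\le r$, and otherwise it follows by taking $r_1=r/u$. If $\dist(y,K)>ur$, then the lower bound follows by taking $r_1=r$. Lastly, if $\dist(y,K)\le ur$, then~(\ref{eq:disc},~\ref{eq:near}) give $\sigma\ge u-C\log u$, and the lower bound is zero.
\end{proof}

\subsection{An Abel equation}

The next lemma is deterministic. Consider non-negative functions $w,\ell,\sigma$ on a finite set, and define, for $u,g>0$,
\begin{equation}\label{eq:defs}
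\begin{aligned}
a&:=\sum w\,(\ell+\lambda\sigma),&\qquad\Theta(u)&:=\sum w\,\big(1-(1-\sigma/u)_+^\lambda\big),\\
\Psi(g)&:=\sum w\,\big(\ell+\lambda(\sigma-g)_+\big),&R(u)&:=u^\lambda\big(a/u-\Theta(u)\big).
\end{aligned}
\end{equation}

\begin{lem}\label{lem:abel}
The following hold.
\begin{enumerate}
\item\label{item:abel} For all $g>0$, we have
\begin{equation}\label{eq:abel}
g^\lambda\,\Psi(g)=\frac{\sin(\pi\lambda)}\pi\int_0^g(1-u/g)^{-\lambda}R(u)\ud u.
\end{equation}
\item\label{item:theta} We have $\Theta(u)\le\sum w$ and $\Theta(u)\le a/(\lambda u)$. Moreover, for $v\le u$,
\[
0\le\Theta(v)-\Theta(u)\lesssim(a/v)\,(1-v/u)^\lambda.
\]
\end{enumerate}
\end{lem}

\begin{proof}
We have $R(u)=\sum w\,\big((\ell+\lambda\sigma)u^{\lambda-1}-u^\lambda+(u-\sigma)_+^\lambda\big)$. Integrate each term over $[0,g]$ against $\frac{\sin(\pi\lambda)}\pi(g-u)^{-\lambda}$. By the Beta integral, the functions $u^{\lambda-1}$, $u^\lambda$, and $(u-\sigma)_+^\lambda$ give $1$, $\lambda g$, and $\lambda(g-\sigma)_+$, respectively. This proves item~\ref{item:abel}.

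The first two bounds in item~\ref{item:theta} hold because $1-(1-x)_+^\lambda\le x\wedge1$. For the last one, the difference $(1-\sigma/u)_+^\lambda-(1-\sigma/v)_+^\lambda$ is at most $C(\sigma/v)(1-v/u)$ if $\sigma\le v/2$, and it is at most $(1-v/u)^\lambda$ in any case.
\end{proof}

\subsection{Length and area, uniformly in time}

Fix $f$ as in Theorem~\ref{thm:length}. For $0\le j\le|X|$, let $a_j,\Theta_j,\Psi_j,R_j$ be the quantities~\eqref{eq:defs} on $D$, where $w=\delta^2f$, where $\ell=\ell_j$ counts the visits of $X[0,j]$, and where $\sigma=\sigma_j:=\sigma^D_{X[0,j]}$. Choose $N_*=N+C$ such that $G_D(y,y)\le N_*$ for all $y$, and set
\[
t_j:=N_*^\lambda\,\Psi_j(N_*)=N_*^\lambda\,\delta^2\sum_{y\in D}f(y)\,\ell_j(y).
\]
For a process $Y=(Y_j)$, we abbreviate $\|Y\|:=\EX[\max_j|Y_j|]$.

\begin{prop}\label{prop:cauchy}
We have $\|t\|\lesssim1$, and
\[
\|g^\lambda\Psi(g)-t\|\lesssim g^{\lambda-1}\log^5g\qquad\text{for all }g\in[u_0,N_*].
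\]
\end{prop}

\begin{proof}
Given $X$, the path $S[0,\tau_j]$ consists of $X[0,j]$ and the soup loops meeting it. Therefore,
\[
a_j=\EX\Big[\delta^2\sum_{i\le\tau_j}f(S_i)\,\one\{S_i\in D\}\;\Big|\;X\Big],
\]
and in particular $\|a\|\lesssim1$. We apply Lemma~\ref{lem:disc} at each site whose distance from $\{0\}\cup D^c$ exceeds $u^{-3}$. The other sites contribute $O(u^{-3})$. For $u\in[u_0,N-\log^2N]$, we obtain
\[
\Theta_j(u+C\log u)-Cu^{-3}\;\le\;\EX\big[V_u(f;S[0,\tau_j])\,\big|\,X\big]\;\le\;\Theta_j(u-C\log u)+Cu^{-3}.
\]
By Lemma~\ref{lem:sausage}, the middle term differs from $a_j/u$ by $O(u^{-2}\log^3u)$ in the norm $\|\cdot\|$. Shifting $u$ by $O(\log u)$ changes $a/u$ by less than this. Writing $N':=N-2\log^2N$, we thus get the second of the bounds
\begin{equation}\label{eq:R}
\|R(u)\|\lesssim
\begin{cases}
u^{\lambda-1},&0<u\le u_0,\\
u^{\lambda-2}\log^3u,&u_0\le u\le N',\\
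N^{-1}\log^3N,&N'\le u\le N_*.
\end{cases}
\end{equation}
The first and the third follow from Lemma~\ref{lem:abel}~\ref{item:theta}, the third by comparison with $v=N'$.

Set $I_j:=\frac{\sin(\pi\lambda)}\pi\int_0^{N_*}R_j(u)\ud u$. By~\eqref{eq:abel}, we have
\[
\|g^\lambda\Psi(g)-I\|\lesssim\int_0^{g/2}\frac ug\,\|R(u)\|\ud u+\int_{g/2}^g\frac{\|R(u)\|}{(1-u/g)^\lambda}\ud u+\int_g^{N_*}\|R(u)\|\ud u.
\]
The range $u\le N'$ contributes $O(g^{\lambda-1}\log^3g)$, and the range $u\ge N'$ contributes $O(N^{\lambda-1}\log^5N)$. Subtracting the resulting bounds at $g$ and at $N_*$ gives the second claim. The first follows since~\eqref{eq:R} implies that $\|I\|\lesssim1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:length}]
Write $r=r(g)$, so that $g\le N/2$. As $\|t\|\lesssim1$, we may assume that $g$ is large. The right derivative of $\Psi_j$ is $-\lambda\mu_j$, where
\[
\mu_j(g):=\delta^2\sum_{y\in D}f(y)\,\one\{\sigma_j(y)>g\}
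\]
is non-increasing in $g$. Hence, for $h=g^{(1+\lambda)/2}$, we have
\[
\frac{\Psi_j(g)-\Psi_j(g+h)}{\lambda h}\le\mu_j(g)\le\frac{\Psi_j(g-h)-\Psi_j(g)}{\lambda h},
\]
and Proposition~\ref{prop:cauchy} yields
\begin{equation}\label{eq:mu}
\|g^{1+\lambda}\mu(g)-t\|\lesssim\frac hg+\frac{g^\lambda\log^5g}h\lesssim g^{-(1-\lambda)/3}.
\end{equation}
Consider a site $y\in D$ at distance more than $g^{-3}$ from $\{0\}\cup D^c$. By~(\ref{eq:disc},~\ref{eq:near}), we have $\sigma_j(y)>g-C\log g$ if $\dist(y,X[0,j])\le2r$, while $\sigma_j(y)\le g+C$ if $\dist(y,X[0,j])\ge r/2$. Consequently,
\[
\mu_j(g+C)-Cg^{-3}\le\int_{X[0,j]^r}f(x)\ud x\le\mu_j(g-C\log g)+Cg^{-3}.
\]
So~\eqref{eq:mu} remains true with the integral in place of $\mu_j(g)$. To finish, substitute $g=\frac2\pi|\log r|$ and $N_*=\frac2\pi|\log\delta|+C$.
\end{proof}

\section{Lower bounds for the length of macroscopic pieces}\label{sec:lower}

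The aim of this section is to show that $X$ needs order $n_\delta$ steps for every macroscopic displacement. Fix $\eta_0\in(0,1)$. Set $j_0:=0$, and let $j_{k+1}$ be the first time after $j_k$ at which $X$ is at distance at least $\eta_0$ from $X_{j_k}$, with value $\infty$ if there is none.

\begin{prop}\label{prop:lower}
Fix $\eta_0\in(0,1)$ and $k\ge1$. Then, we have
\[
\lim_{\beta\to0}\,\limsup_{\delta\to0}\,\PR\big[j_{k+1}<\infty\textnormal{ and }j_{k+1}-j_k\le\beta n_\delta\big]=0.
\]
\end{prop}

We use the notation of Section~\ref{subsec:strands} with $j=j_k$, and all statements below refer to the event $\{j<|X|\}$. Since $k\ge1$, each point of $\Omega^c$ lies in a connected subset of $\Omega^c$ of diameter at least $\eta_0$.

Fix $\varepsilon>0$, and read the skeletons in chronological order. Stop at the first vertex $z_*$ whose distance from $\Omega^c$ is at least $\varepsilon$. Let $\gamma^1,\gamma^2,\ldots$ be the skeletons read, the last one being truncated at $z_*$, and let $\Gamma$ be the set of their vertices in $\Omega$. Let $j'$ be the time associated with $z_*$ by Lemma~\ref{lem:skeleton}~\ref{item:marker}. If $z_*$ does not exist, then we read all skeletons and set $j':=|X|$.

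By Lemma~\ref{lem:skeleton}, we have $\Gamma\subset X[j,j']$, and the path $S':=S[\tau_j,\tau_{j'}]$ has two descriptions.
\begin{itemize}[leftmargin=*]
\item Given $\sG$, it consists of the paths $\gamma^e$ decorated by independent soups of intensity one in $\Omega$.
\item Given $X$, it is the path $X[j,j']$ decorated by a soup of intensity $\lambda$ in $\Omega$.
\end{itemize}
Let $L(y)$ be the number of visits of $S'$ to $y$. For $y\in\Omega\setminus\Gamma$, we then have
\begin{equation}\label{eq:h}
h(y):=\EX[L(y)\,|\,\sG]=\sum_e\sigma^\Omega_{\gamma^e}(y)\;\ge\;\sigma^\Omega_\Gamma(y).
\end{equation}

\subsection{Finding a macroscopic skeleton}

\begin{lem}\label{lem:find}
We have
\[
\lim_{\varepsilon\to0}\,\limsup_{\delta\to0}\,\PR[j_{k+1}\le j']=0.
\]
\end{lem}

\begin{proof}
We choose parameters $t_0,\eta,\Lambda,\varepsilon$ in this order. By ``with high probability'' we mean that the probability of failure can be made arbitrarily small by these choices, for all small $\delta$. Set
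\[
F:=\{y\in\Omega\;|\;\dist(y,\Omega^c)\ge\eta\},\qquad\eta<\eta_0.
\]

\smallskip
{\bf Step 1.} \emph{With high probability, if $j_{k+1}<\infty$, then $S[\tau_j,\tau_{j_{k+1}}]$ spends at least $t_0\delta^{-2}$ steps in $F$.}

Divide time into intervals of length $2\lceil t_0\delta^{-2}\rceil$. The path in question has diameter at least $\eta_0$. By Donsker's theorem, for small $t_0$, its time interval contains one of these intervals with high probability. If the latter starts at time $t$, then $\Omega^c\subset S[0,t]\cup D^c$. For fixed $t\le T$, the area within the unit disc of the $\eta$-neighborhood of $S[0,t]\cup D^c$ is small in mean when $\eta$ is small, by Lemma~\ref{lem:sausage}. By the Markov property at time $t$ and the local central limit theorem, with high probability the walk spends less than half of the interval in that neighborhood. As $\delta^2T$ is tight, a union bound over the intervals gives the claim.

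\smallskip
{\bf Step 2.} \emph{With high probability, $h\le C_\eta\Lambda\varepsilon^{1/4}$ on $F$.}

For each dyadic multiple $\rho\le1$ of $\delta$, tile the plane by squares of side $\rho$. For such a square $Q$, count the successive occasions before time $T$ on which $S$ visits $Q$ and then moves a distance $\rho/2$. Each occasion takes at least $c\rho^2\delta^{-2}$ steps in conditional mean. From any starting point, the expected total time spent near $Q$ is $\lesssim\rho^2\delta^{-2}\log(2/\rho)$. By the Markov property, the count exceeds $Cn\log(2/\rho)$ with probability at most $2^{-n}$. After a union bound, we see that for large $\Lambda$, the following $\sG$-measurable event has high probability:
\begin{equation}\label{eq:count}
\text{for all $\rho$, each square of side $\rho$ meets at most $\Lambda\rho^{-1/4}$ skeletons of diameter at least $\rho$.}
\end{equation}

Let $\rho_e$ be the largest dyadic multiple of $\delta$ not exceeding $\varepsilon\wedge\diam(\gamma^e)$. Then, $\gamma^e$ lies within distance $3\rho_e$ of $\Omega^c$. Fix $y\in F$ and $\varepsilon<\eta/100$. By the Beurling estimate, we have $G_\Omega(z,y)\le C_\eta\rho_e^{1/2}$ for all $z\in\gamma^e$, so
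\[
\sigma^\Omega_{\gamma^e}(y)\le C_\eta\,\rho_e^{1/2}\sum_Q\PR_y[\text{the walk hits $Q$ no later than }\Omega^c],
\]
where $Q$ runs over the squares of side $\rho_e$ meeting $\gamma^e$. For fixed $\rho$, the sum of these probabilities over all squares within distance $3\rho$ of $\Omega^c$ is bounded. Indeed, from any such square, the walk has probability at least $c$ to hit $\Omega^c$ before moving a distance $10\rho$. Hence, on the event~\eqref{eq:count}, we have
\[
h(y)\le C_\eta\Lambda\sum_{\rho\le\varepsilon}\rho^{1/4}\le C_\eta\Lambda\varepsilon^{1/4}.
\]

\smallskip
By Step~2 and Markov's inequality given $\sG$, for small $\varepsilon$ the path $S'$ spends fewer than $t_0\delta^{-2}$ steps in $F$ with high probability. Together with Step~1, this rules out $j_{k+1}\le j'$.
\end{proof}

\subsection{Length generated along a skeleton}

\begin{lem}\label{lem:generate}
Fix $\varepsilon\in(0,\eta_0)$. Then, we have
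\[
\lim_{\beta\to0}\,\limsup_{\delta\to0}\,\PR[z_*\textnormal{ exists and }j'-j\le\beta n_\delta]=0.
\]
\end{lem}

\begin{proof}
We take first a large integer $M$, then a small radius $\rho>0$, and lastly a small $\delta$. Constants $c,C$ do not depend on these parameters. Write $s:=\log(1/\rho)$.

\smallskip
{\bf Step 1.} \emph{Test discs.}
Suppose that $z_*$ exists. On the last skeleton, choose vertices $x_1,\ldots,x_M$ whose distances from $\Omega^c$ are $\frac\varepsilon2(1+\frac iM)+O(\delta)$. By Lemma~\ref{lem:sausage}, with probability tending to one as $\rho\to0$, the set $\Gamma^{2\rho}$ has too little area to cover any of the discs $B(x_i,\varepsilon/(8M))$. On this $\sG$-measurable event, we choose $\sG$-measurable points
\[
y_i\in B(x_i,\varepsilon/(8M))\qquad\text{such that}\qquad\dist(y_i,\Gamma)=2\rho.
\]
The open discs $B(y_i,2\rho)$ lie in $\Omega\setminus\Gamma$, and their centers are at least $\varepsilon/(12M)$ apart. Define
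\[
f(y):=\sum_{i=1}^M\big(1-4|y-y_i|/\rho\big)_+\qquad\text{and}\qquad\langle\varphi\rangle:=(\delta/\rho)^2\sum_yf(y)\,\varphi(y).
\]
Then, $\langle1\rangle\asymp M$. Applying~(\ref{eq:disc},~\ref{eq:near}) to the skeleton nearest to $y_i$, we get $h\ge\frac2\pi\log(\varepsilon/\rho)-C$ on $B(y_i,\rho)$. Thus, for small $\rho$,
\begin{equation}\label{eq:H}
H:=\langle h\rangle\ge cMs.
\end{equation}
Moreover, the values of $h$ on $B(y_i,\rho)$ are comparable to each other, by the Harnack inequality applied to each variable of $G_\Omega-G_{\Omega\setminus\gamma^e}$.

\smallskip
{\bf Step 2.} \emph{A surplus of occupation time.}
The kernel $G_\Omega-G_{\Omega\setminus\gamma^e}$ is positive semidefinite, with diagonal $\sigma^\Omega_{\gamma^e}$ off $\gamma^e$. Hence,~\eqref{eq:moments} gives, for $y,y'$ in the support of $f$,
\[
\operatorname{Cov}(L(y),L(y')\,|\,\sG)\le\sum_e\big(G_\Omega(y,y')^2-G_{\Omega\setminus\gamma^e}(y,y')^2\big)\le G_D(y,y')\,\big(h(y)+h(y')\big).
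\]
Since $\langle G_D(y,\cdot)\rangle\lesssim s+M\log(M/\varepsilon)\lesssim s$, we find that
\[
\operatorname{Var}(\langle L\rangle\,|\,\sG)\lesssim Hs\lesssim H^2/M.
\]

Now, let $a,\Theta,\Psi,R$ be the quantities~\eqref{eq:defs} for the weights $w=(\delta/\rho)^2f$, the visit numbers $\ell$ of $X[j,j']$, and the function
\[
\sigma:=\sigma^{\Omega\setminus\Gamma}_{X[j,j']}.
\]
As $\Gamma\subset X[j,j']$, the second description of $S'$ shows that $\EX[\langle L\rangle\,|\,X]=a+\lambda\langle\sigma^\Omega_\Gamma\rangle$. Given $\sG$, the left-hand side has mean $H$ and variance $\lesssim H^2/M$. By~\eqref{eq:h} and Chebyshev's inequality, we conclude that
\begin{equation}\label{eq:surplus}
\EX[a\,|\,\sG]\le H\qquad\text{and}\qquad\PR\big[a<\tfrac12(1-\lambda)H\,\big|\,\sG\big]\lesssim1/M.
\end{equation}

\smallskip
{\bf Step 3.} \emph{A one-sided sausage estimate.}
Rescale space by $1/\rho$. In the rest of the proof, $V_u$ refers to the rescaled lattice, and $\tilde N:=\frac2\pi\log(\rho/\delta)$. By~\eqref{eq:near}, we have $G_{\Omega\setminus\Gamma}(y,y)\le\tilde N_*:=\tilde N+C$ on the support of $f$.

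A \emph{crossing} is a piece of $S'$ from an entrance into some $B(y_i,\rho/2)$ to the next exit from $B(y_i,\rho)$, these pieces being defined successively. Given $\sG$, the path $S'$ moves in $B(y_i,2\rho)$ as a Doob transform of simple random walk by a positive harmonic function. By the Harnack inequality, the conditional law of each crossing, given $\sG$ and the preceding part of $S'$, is therefore comparable to that of simple random walk. In particular, each crossing takes at least $c(\rho/\delta)^2$ steps in conditional mean, so the expected number of crossings given $\sG$ is $\lesssim H$.

Next, use the second description of $S'$, and delete from it the soup loops that meet $\Gamma$. The remaining set $\hat K$ is the union of $X[j,j']$ and the soup loops in $\Omega\setminus\Gamma$ meeting it. Let $\hat L$ count the remaining visits, so that $\EX[\langle\hat L\rangle\,|\,X]=a$. Each deleted loop occupies a time interval of $S'$ and reaches $\Gamma$, so it cannot be contained in a crossing. What remains of each crossing is thus at most one time interval. Applying Lemma~\ref{lem:sausage} to each crossing and using the subadditivity of $V_u$, we obtain random variables $Z_u\ge0$ such that
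\[
V_u(f;\hat K)\le\langle\hat L\rangle/u+Z_u\qquad\text{and}\qquad\EX[Z_u\,|\,\sG]\lesssim Hu^{-2}\log^3u.
\]
By Lemma~\ref{lem:disc} in the domain $\Omega\setminus\Gamma$, it follows that
\[
\Theta(u+C\log u)\le\EX[V_u(f;\hat K)\,|\,X]\le a/u+\EX[Z_u\,|\,X],\qquad u\in[u_0,\tilde N-\log^2\tilde N].
\]
For large $v\le\tilde N_*$, take $u=v-2\log^2v$. Since $\Theta$ is non-increasing and $\EX[a\,|\,\sG]\le H$, the negative part of $R$ satisfies
\begin{equation}\label{eq:negative}
\EX[R(v)_-\,|\,\sG]\lesssim H\,v^{\lambda-2}\log^3v.
\end{equation}

\smallskip
{\bf Step 4.} \emph{Conclusion.}
Suppose that $a\ge\frac12(1-\lambda)H$. As $\Theta\le\langle1\rangle\lesssim M$, the bound~\eqref{eq:H} provides a constant $c_1>0$ such that
\[
R(v)\ge v^{\lambda-1}\big(a-v\langle1\rangle\big)\ge\tfrac14(1-\lambda)H\,v^{\lambda-1}\qquad\text{for all }v\le c_1s.
\]
We insert this into~\eqref{eq:abel} with $g=\tilde N_*$, where $\Psi(\tilde N_*)=\langle\ell\rangle$, and use~\eqref{eq:negative} for $v\ge c_1s$. The result is
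\[
\tilde N_*^\lambda\,\langle\ell\rangle\ge cHs^\lambda-Y,\qquad\text{where }Y\ge0\text{ and }\EX[Y\,|\,\sG]\lesssim H.
\]
By~\eqref{eq:surplus} and Markov's inequality, we have $\tilde N_*^\lambda\langle\ell\rangle\ge1$, except with conditional probability $O(M^{-1}+s^{-\lambda})$. Finally, $\langle\ell\rangle\le(\delta/\rho)^2(j'-j)$, so this implies that $j'-j\ge c\rho^2n_\delta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
If $j'<j_{k+1}<\infty$, then $z_*$ exists and $j_{k+1}-j_k>j'-j$. It remains to apply Lemma~\ref{lem:find} and then Lemma~\ref{lem:generate}.
\end{proof}

\section{Scaling limits in the natural parametrization}

We are ready to combine the two estimates, Theorem~\ref{thm:length} and Proposition~\ref{prop:lower}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:cauchy} with $f=1$, the lifetimes of $X^\delta$ have bounded means. Fix $\eta_0\in(0,1/3)$. Because $S$ visits the points $X_{j_0},X_{j_1},\ldots$ in this order, Donsker's theorem shows that the number of finite times $j_k$ is tight. Any piece of $X$ of diameter at least $5\eta_0$ contains $X[j_k,j_{k+1}]$ for some $k\ge1$. By Proposition~\ref{prop:lower}, all such pieces therefore have more than $\beta n_\delta$ steps, with probability close to one when $\beta$ and $\delta$ are small. The Arzel\`a--Ascoli theorem now gives item~\ref{item:tight}. The lifetime of a limit curve is positive, since the curve joins the origin to the unit circle.

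For item~\ref{item:content}, first let $f$ be Lipschitz with values in $[0,1]$. For fixed $r>0$, the map $K\mapsto\int_{K^r}f$ is continuous in the Hausdorff metric. Passing to the limit in Theorem~\ref{thm:length}, we obtain
\[
\EX\bigg[\sup_{t\le\zeta}\bigg|\,\frac2\pi\,|\log r|^{1+\lambda}\int_{\gamma[0,t]^r}f(x)\ud x-\int_0^tf(\gamma(s))\ud s\,\bigg|\bigg]\lesssim|\log r|^{-(1-\lambda)/3}.
\]
The right-hand side is summable along the radii $r_n$ defined by $|\log r_n|=n^{6/(1-\lambda)}$, so the asserted limit holds almost surely along these radii, uniformly in $t$. It then holds along all radii, because the integral is monotone in $r$ and $\log r_{n+1}/\log r_n\to1$. Linearity and approximation by a countable family of Lipschitz functions extend the result to all continuous $f$ simultaneously.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By Theorem~\ref{thm:main}~\ref{item:content}, the lifetime and the occupation measure of any subsequential limit are given by one fixed measurable function of its range. Likewise, the parametrized curve is given by one fixed measurable function of its class modulo reparametrization. Under either hypothesis, all subsequential limits of the corresponding objects thus have the same law, and the tightness in Theorem~\ref{thm:main}~\ref{item:tight} gives the convergence.
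\end{proof}

\appendix

\section{The random walk sausage, uniformly in time}\label{app:sausage}

Here, we prove Lemma~\ref{lem:sausage}. The method of cutting the walk into pieces and subtracting their overlaps is classical; see in particular~\cite{LG86}.

\begin{proof}[Proof of Lemma~\ref{lem:sausage}]
Continue the walk beyond time $T$, and translate so that $S_0=0$. Write $r=r(u)$ and
\[
b:=\lceil\delta^{-2}u^{-6}\rceil,\qquad n:=\lceil u^6\log^2u\rceil.
\]
Since $\delta^2T$ has an exponential tail, the event $\{T>nb\}$ contributes $O(u^{-3})$, and we may take the maximum over $s\le t\le nb$ instead. For $0\le k<n$, let $F_k$ be the set of sites within distance $r$ of $S[kb,(k+1)b]$. The areas $A_k:=\delta^2\#F_k$ are independent and identically distributed, and $u^3\diam(F_k)$ has bounded moments of all orders.

Let $g_i(y)$ be the expected number of visits to $y$ up to time $i$. For $i\in[b/u,2b]$, the local central limit theorem gives $g_i(y)\ge u-C\log u$ when $|y|\le r$, and $g_i(y)\le u+C\log u$ when $r/2\le|y|\le r$. Set $q(y):=\PR[y\in F_0]$. The strong Markov property at the first time when the walk is within distance $r$ of $y$ yields
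\[
(u-C\log u)\,q(y)\le g_{b+\lceil b/u\rceil}(y)\quad\text{for all }y,\qquad g_b(y)\le(u+C\log u)\,q(y)\quad\text{for }|y|>r.
\]
After summing over $y$, the sites with $|y|\le r$ being negligible, we obtain
\begin{equation}\label{eq:mean}
\EX[A_k]=\frac{\delta^2b}u\Big(1+O\Big(\frac{\log u}u\Big)\Big).
\end{equation}
We also have $q\lesssim g_{2b}/u$. For $k<l$, reversing the $k$th piece from its endpoint gives
\[
\EX[\#(F_k\cap F_l)]\lesssim\frac1{u^2}\sum_{i,i'\le2b}\PR[S_{i+i'+(l-k-1)b}=0]\lesssim\frac b{u^2\,(l-k)}.
\]

Now, uniformly in $s$ and $t$, the quantity $V_u(f;S[s,t])$ differs from the sum of $f(S_{kb})A_k$ over the pieces contained in $[s,t]$ by at most
\[
\delta^2\sum_{k<l}\#(F_k\cap F_l)\;+\;2\max_kA_k\;+\;C\sum_kA_k\diam(F_k).
\]
These three terms have means $O(u^{-2}\log^3u)$, $O(u^{-3}\log u)$, and $O(u^{-3}\log^2u)$, respectively. The partial sums of $f(S_{kb})(A_k-\EX[A_k])$ form a martingale, whose maximum modulus has mean $O(u^{-3}\log u)$ by Doob's inequality. By~\eqref{eq:mean}, replacing $\EX[A_k]$ with $\delta^2b/u$ costs $O(u^{-2}\log^3u)$ in total. Lastly, the resulting Riemann sum differs from $\frac{\delta^2}u\sum_{i=s}^tf(S_i)$ by $O(u^{-3})$ in mean, uniformly in $s$ and $t$, because $f$ is Lipschitz.
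\end{proof}

\end{document}
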